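# Efficient bandit allocation without knowing the reward family

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lai–Robbins bound gives the smallest possible asymptotic regret in a multi-armed bandit whose rewards come from a known family of distributions. Policies that do not use the family have been shown to attain it only for exponential families. We construct a single policy that attains the bound in every family with monotone likelihood ratio and in every location family, with no assumption on moments or tails. The policy is built from permutation tests. For structured bandits with additive noise, including linear bandits with an intercept, a second policy attains the Graves–Lai constant of the true noise law without knowing that law. We also find the optimal constant when the best arm is only assumed to dominate the others stochastically. It shows that no policy can adapt to all stochastically ordered families.

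## 1 Introduction

The multi-armed bandit is a basic model of sequential experimentation. Lai and Robbins (1985) showed that a consistent policy must pull a suboptimal arm about $\log T/\mathrm{KL}$ times in $T$ rounds. Here KL is the divergence from that arm's reward law to the law of the best arm. A policy that meets this bound is called *efficient*. The classical efficient policies compute likelihoods, so they must be told the reward family.

Can a policy be efficient without this information? Chan (2020) and Baudry, Kaufmann and Maillard (2020) showed that it can when the unknown family is a one-parameter exponential family. Their policies compare sample means, and their guarantees depend on the large-deviation rate of the mean. Outside exponential families this rate is generally smaller than KL, and for heavy tails it is zero. As far as we know, the question has remained open beyond exponential families, even for a location model with unknown noise.

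We answer it using an idea from Dobriban (2021): a randomization test that knows only a symmetry of the noise can compete with a test that knows the noise law. There, invariance alone gives the level, and power follows by splitting the statistic into a signal part and a noise part. That work concerns detection rates at a fixed level. Bandits need levels near $1/t$ and exact exponents. They also offer a resource that makes this possible, because observations from the best arm cost no regret. Each observation from a doubtful arm can therefore be ranked among many observations from the best arm, and that rank carries the full Kullback–Leibler information.

Our contributions are the following.

1. **A permutation test with the full exponent.** We give a finite-sample valid test of the hypothesis that one arm is at least as good as another. Its evidence grows at the rate required by the Lai–Robbins bound (Theorem 1).
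2. **Efficiency in unknown families.** One anytime policy, with no tuning parameters, is efficient for all monotone likelihood ratio families and all location families at once (Theorem 2, Propositions 4 and 5).
3. **Structured bandits.** For any shift-invariant set of possible signal vectors, one policy matches the lower bound that holds when the noise law is known. The matching requires only that the divergence between shifts of the noise be finite and continuous (Theorem 3, Proposition 7).
4. **The limit of adaptation.** We determine the optimal constant under stochastic dominance alone. It is strictly worse than the parametric constant for Cauchy rewards, so some restriction on the families is necessary (Proposition 6).

**Note on terminology.** A "randomization test" here compares a statistic with its values under a group of transformations of the data. The term does not refer to random choice of arms.

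**Some notation.** The law of $X+\theta$, for $X\sim\nu$, is written $\nu+\theta$. For a set $\mathcal Q$ of laws, $\mathrm{KL}(\pi\|\mathcal Q)=\inf_{q\in\mathcal Q}\mathrm{KL}(\pi\|q)$. We put $b_t=t\log^2(et)$, so that $\sum_t1/b_t<\infty$. We use the conventions $1/\infty=0$, $0\cdot\infty=0$ and $\inf\emptyset=\infty$. Constants $C$ may depend on the instance and on fixed tolerances, but not on time or sample size.

### 1.1 Related works

Efficient policies for a given family include those of Lai and Robbins (1985), Burnetas and Katehakis (1996) and Cappé et al. (2013). Honda and Takemura (2015) and Agrawal, Juneja and Koolen (2021) treat nonparametric families with a known bound on the support or on a moment. They attain the constant of that large family, which is generally worse than the constant of a parametric subfamily.

The closest work is on subsampling policies, introduced by Baransi, Maillard and Mannor (2014). Efficiency in an unknown exponential family was proved by Chan (2020), by Baudry, Kaufmann and Maillard (2020), and by Baudry, Russac and Cappé (2021). Chan also treats normal arms with unequal unknown variances, which we do not cover. Khorasani and Weyer (2023) and Tamás, Szentpéteri and Csáji (2024) use resampling to bound regret for symmetric rewards, without attaining the exact constant. Ashutosh et al. (2021) and Hadiji and Stoltz (2023) show that logarithmic regret is impossible when the arms are unrelated and their tails or range are unknown.

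For structured bandits, the lower bound is due to Graves and Lai (1997). Policies that attain it appear there and in Lattimore and Szepesvári (2017), Combes, Magureanu and Proutiere (2017), Dong and Ma (2023), and Van Parys and Golrezaei (2024). They assume a known noise family, a known finite support, or regularity conditions on a given class of likelihoods. From this literature we borrow the scheme of exploring until a test certifies an arm.

On the testing side, adaptation to unknown noise goes back to Stein (1956), and our statistic is the multinomial likelihood ratio of Hoeffding (1965). Hájek (1974) showed that ranks can retain the optimal Bahadur exponent. Kim, Balakrishnan and Wasserman (2022) study the minimax power of permutation tests.

**In context.** Earlier family-free policies were proved efficient in exponential families, and earlier policies for structured bandits used a prescribed class of reward laws. Our results remove the first restriction and, for additive noise, the second.

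## 2 General framework

### 2.1 Setup

There are $K\ge2$ arms. Each pull of arm $k$ returns an independent draw from a law $\nu_k$ on $\mathbb R$. Let $N_k(T)$ be the number of pulls of arm $k$ among the first $T$ pulls.

**Orders and models.** Write $\nu\preceq_{\rm st}\nu'$ if $\nu(x,\infty)\le\nu'(x,\infty)$ for all $x$. Write $\nu\preceq_{\rm lr}\nu'$ if $d\nu'/d(\nu+\nu')$ has a nondecreasing version, where $\nu+\nu'$ is the sum of the two measures. This is the likelihood ratio order, and it implies $\nu\preceq_{\rm st}\nu'$. We consider two nonparametric models, $\mathcal E_1\subset\mathcal E_2$.

- In $\mathcal E_1$, there is an arm $*$ such that, for each $k$, either $\nu_k\preceq_{\rm lr}\nu_*$ or $\nu_*=\nu_k+\theta$ for some $\theta\ge0$.
- In $\mathcal E_2$, there is an arm $*$ such that $\nu_k\preceq_{\rm st}\nu_*$ for each $k$.

Arm $k$ is *suboptimal* if $\nu_k\ne\nu_*$. When the means are finite, this is the usual notion. Define
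$$
\kappa_1(\nu,\nu')=\inf_{\theta\ge0}\mathrm{KL}(\nu\|\nu'+\theta),\qquad
\kappa_2(\nu,\nu')=\inf_{\nu''\succeq_{\rm st}\nu'}\mathrm{KL}(\nu\|\nu'').
$$
If $\nu\preceq_{\rm st}\nu'$ and $\nu\ne\nu'$, then
$$
0<\kappa_2(\nu,\nu')\le\kappa_1(\nu,\nu')\le\mathrm{KL}(\nu\|\nu').\tag{1}
$$
Positivity follows from Pinsker's inequality, applied to a half-line on which $\nu$ and $\nu'$ differ.

**Efficiency.** A policy is *consistent* at an instance if $\mathbb E N_k(T)=o(T^c)$ for all $c>0$ and all suboptimal $k$. Let $\mathcal F$ be a family totally ordered by $\preceq_{\rm st}$. Every policy consistent on $\mathcal F^K$ satisfies, for suboptimal $k$,
$$
\liminf_{T\to\infty}\frac{\mathbb E N_k(T)}{\log T}\ge\frac1{\kappa_{\mathcal F}},\qquad
\kappa_{\mathcal F}=\inf\{\mathrm{KL}(\nu_k\|\nu'):\nu'\in\mathcal F,\ \nu'\succeq_{\rm st}\nu_*,\ \nu'\neq\nu_*\}.\tag{2}
$$
Call an instance *regular* if $\kappa_{\mathcal F}\le\mathrm{KL}(\nu_k\|\nu_*)$ for all suboptimal $k$. This holds whenever KL is right-continuous in its second argument at $\nu_*$, as Lai and Robbins assume. A policy is *efficient for $\mathcal F$* if it is consistent on $\mathcal F^K$ and $\mathbb EN_k(T)/\log T\to1/\kappa_{\mathcal F}$ at every regular instance.

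**Invariance, and the randomization test.** A *block* consists of one reward $X\sim\nu$ from a *challenger* and $M$ rewards $Y_1,\dots,Y_M\sim\nu'$ from a *reference* arm. To break ties, each reward carries an independent uniform label, denoted $U,U_1,\dots,U_M$. Using the lexicographic order, define
$$
R(\theta)=\#\{i:(Y_i+\theta,U_i)<(X,U)\}\in\{0,\dots,M\}.
$$
Let $\pi_\theta$ be the law of $R(\theta)$, and let $\hat\pi_\theta$ be its empirical law over $n$ independent blocks. Let $u$ be the uniform law on $\{0,\dots,M\}$.

If $\nu=\nu'+\theta$, the shifted data are invariant under permutations within blocks. Hence $\pi_\theta=u$, whatever $\nu'$ is. The randomization test for this group with statistic $\mathrm{KL}(\hat\pi_\theta\|u)$ has p-value at most $(n+1)^M\exp\{-n\,\mathrm{KL}(\hat\pi_\theta\|u)\}$, by (6) below. We work with the reciprocal of this bound and minimize it over the null hypothesis.

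Let $\mathcal Q_{\rm lr}$ be the set of nondecreasing probability vectors on $\{0,\dots,M\}$, and let $\mathcal Q_{\rm st}=\{q:q\succeq_{\rm st}u\}$. Both sets are convex and contain $u$. With $M=M_n=\lceil n^{1/8}\rceil$, put
$$
I^{(1)}_n=\min\Big\{\mathrm{KL}(\hat\pi_0\|\mathcal Q_{\rm lr}),\ \inf_{\theta\ge0}\mathrm{KL}(\hat\pi_\theta\|u)\Big\},\qquad
I_n^{(2)}=\mathrm{KL}(\hat\pi_0\|\mathcal Q_{\rm st}),
$$
$$
E_n^{(i)}=(n+1)^{-M_n}\exp\big(nI_n^{(i)}\big).
$$
A large value of $E_n^{(i)}$ is evidence against the challenger.

### 2.2 General efficiency

**Theorem 1 (Validity and exponent of the test).** Let the challenger have law $\nu$ and the reference have law $\nu'$.

1. **Validity.** If $\nu'\preceq_{\rm lr}\nu$, or if $\nu=\nu'+\theta$ for some $\theta\ge0$, then $\mathbb E E^{(1)}_n\le1$. If $\nu'\preceq_{\rm st}\nu$, then $\mathbb EE_n^{(2)}\le1$.
2. **Exponent.** If $\nu\preceq_{\rm st}\nu'$ and $\kappa<\kappa_i(\nu,\nu')$, then $P(E_n^{(i)}<e^{n\kappa})\le e^{-\sqrt n}$ for all large $n$.

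See Section 5.2.2 for the proof.

Let $E^{(i)}_n(k,a)$ be the statistic computed from the first $n$ rewards of challenger $k$ and the first $nM_n$ rewards of reference $a$.

**Policy $\mathsf A_i$, for $i=1,2$.** Proceed in rounds $r=1,2,\dots$. Arm $k$ is *dismissed for round $r$* if, for some $a\ne k$ and $n\ge1$, the statistic $E_n^{(i)}(k,a)$ can be computed from earlier rounds and
$$E_n^{(i)}(k,a)\ge n^2b_r.$$
Pull once each arm that is not dismissed. If all arms are dismissed, pull each arm once.

**Theorem 2 (Number of suboptimal pulls).** Let the instance belong to $\mathcal E_i$, let $k$ be suboptimal, and let $0<\kappa<\kappa_i(\nu_k,\nu_*)$. Under $\mathsf A_i$, there is $C<\infty$ such that $\mathbb EN_k(T)\le\kappa^{-1}\log b_T+C$ for all $T$. In particular,
$$
\limsup_{T\to\infty}\frac{\mathbb EN_k(T)}{\log T}\le\frac1{\kappa_i(\nu_k,\nu_*)}.
$$

See Section 5.2.3 for the proof. We make two comments.

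1. The reward laws may be discrete, continuous or singular, and they need not have a mean.
2. Dismissal is temporary, because $b_r$ increases. By round $r$, a suboptimal arm has about $\log r$ observations and the best arm has about $r$. This imbalance supplies the reference samples.

**Structured models.** Now let $\nu_k=f+\mu_k$, where the noise law $f$ is arbitrary and unknown. The signal $\mu$ lies in a known Borel set $\Theta\subset\mathbb R^K$ that is invariant under adding a constant to all coordinates. As is usual for structured bandits, each $\mu\in\Theta$ is assumed to have a unique largest coordinate, again denoted $*$. The gaps are $\Delta_k=\mu_*-\mu_k$, and the regret is $\mathrm{Reg}(T)=\sum_k\Delta_k\mathbb EN_k(T)$.

Put $d_f(x)=\mathrm{KL}(f\|f+x)$ and
$$
D_a=\big\{(\mu'_k-\mu'_a)_{k\ne a}:\ \mu'\in\Theta,\ \max_k\mu'_k>\mu'_a\big\}.
$$
With $\overline{D}_*$ the closure of $D_*$, the Graves–Lai constant is
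$$
c(\mu,f)=\inf\Big\{\sum_{k\ne*}\eta_k\Delta_k:\ \eta\ge0,\ \ \sum_{k\ne*}\eta_k\,d_f(\theta_k+\Delta_k)\ge1\ \text{ for all }\theta\in\overline{D}_*\Big\}.\tag{3}
$$
It is finite by (1), since each $\theta\in\overline D_*$ has a nonnegative coordinate.

**Policy $\mathsf B$.** Exploration takes place in stages $j=1,2,\dots$. Stage $j$ uses fresh rewards and blocks with $M=j$, and has three steps.

1. *Pilot.* Pull each arm $(j+1)j^{12}$ times. Let $\hat\Delta_{ak}$ be a median of the paired differences between the first $j^{12}$ pilot rewards of arm $a$ and those of arm $k$. Choose $a=a_j$ to maximize $\min_{k\ne a}\hat\Delta_{ak}$. For each $k\ne a$, form $j^{12}$ blocks from the first $j^{12}$ pilot rewards of challenger $k$ and the last $j^{13}$ of reference $a$. Call the empirical rank laws $\tilde\pi_{k,\theta}$.
2. *Design.* Minimize $\sum_{k\ne a}\eta_k\hat\Delta_{ak}$ over $\eta\in\{1/j,2/j,\dots,j\}^{K-1}$, subject to
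$$\inf_{\theta\in D_a}\sum_{k\ne a}\eta_k\mathrm{KL}(\tilde\pi_{k,\theta_k}\|u)\ge1.\tag{4}$$
If no $\eta$ is feasible, set all $\eta_k=1$.
3. *Test.* For each $k\ne a$, collect $n_k=\eta_kj^{15}$ new blocks with challenger $k$ and reference $a$. Call their empirical rank laws $\hat\pi_{k,\theta}$, and set
$$S_j=\inf_{\theta\in D_a}\prod_{k\ne a}(n_k+1)^{-j}\exp\{n_k\mathrm{KL}(\hat\pi_{k,\theta_k}\|u)\}.$$

Let $W_a$ be the product of $S_j$ over the completed stages with $a_j=a$. At any time $t$ when no stage is running, pull an arm with $W_a\ge b_t$ if there is one. Otherwise start the next stage.

**Theorem 3 (Structured bandits with unknown noise).** For every $\mu\in\Theta$ and every law $f$, policy $\mathsf B$ satisfies
$$\limsup_{T\to\infty}\frac{\mathrm{Reg}(T)}{\log T}\le c(\mu,f).$$

See Section 5.2.4 for the proof.

### 2.3 Review of tools

**Lower bounds.** Take two instances $\nu,\nu'$ and a statistic $Z\in[0,1]$ of the first $T$ pulls. Garivier, Ménard and Stoltz (2019) show that
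$$\sum_k\mathbb E_\nu N_k(T)\,\mathrm{KL}(\nu_k\|\nu_k')\ge\mathbb E_\nu Z\,\log(1/\mathbb E_{\nu'}Z)-\log2.$$
Suppose that the instances share no optimal arm and that the policy is consistent at both. Taking $Z$ to be the fraction of pulls of $\nu$-optimal arms gives
$$
\liminf_{T\to\infty}\frac1{\log T}\sum_k\mathbb E_\nu N_k(T)\,\mathrm{KL}(\nu_k\|\nu_k')\ge1.\tag{5}
$$
This implies (2).

**Types and entropy.** Let $\hat\pi$ be the empirical law of $n$ draws from $q$ on $M+1$ points. It takes at most $(n+1)^M$ values, and each value $\pi$ has probability at most $e^{-n\mathrm{KL}(\pi\|q)}$. Hence
$$
\mathbb E\exp\{n\,\mathrm{KL}(\hat\pi\|q)\}\le(n+1)^M.\tag{6}
$$
If two laws on $M+1$ points are within $\delta\le1/2$ in $\ell_1$, their entropies differ by at most $\delta\log\{(M+1)/\delta\}$. See Cover and Thomas (2006) for both facts.

**Empirical distributions and divergences.** By the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality, an empirical distribution function has uniform error above $x$ with probability at most $2e^{-2nx^2}$ (Massart, 1990).

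We use three standard properties of KL (Dupuis and Ellis, 1997). It is jointly lower semicontinuous under weak convergence. It does not increase when the same Markov kernel is applied to both arguments. For bounded measurable $g$, it satisfies $\mathrm{KL}(\nu\|\nu')\ge\int g\,d\nu-\log\int e^g\,d\nu'$.

## 3 Examples

The proofs for this section are in Section 5.3.

### 3.1 Monotone likelihood ratio families

**Proposition 4.** If $\nu\preceq_{\rm lr}\nu'$, then $\kappa_1(\nu,\nu')=\kappa_2(\nu,\nu')=\mathrm{KL}(\nu\|\nu')$. Consequently, both $\mathsf A_1$ and $\mathsf A_2$ are efficient for every family totally ordered by $\preceq_{\rm lr}$.

This includes all natural one-parameter exponential families, which is the previously known case. It also includes log-concave location families, the noncentral $t$, $\chi^2$ and $F$ families, and the uniform laws on $[0,\theta]$. Strictly increasing transformations of these families are covered too, and the transformation need not be known.

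### 3.2 Location families

**Proposition 5.** Policy $\mathsf A_1$ is efficient for $\{f+\theta:\theta\in\mathbb R\}$, for every probability law $f$.

The same policy thus gives the following limits for an arm with gap $\Delta$. The noise has unit scale in the table, but the policy does not know the scale.

| Noise | $\lim_{T\to\infty}\mathbb EN_k(T)/\log T$ |
|---|---|
| Normal | $2/\Delta^2$ |
| Laplace | $1/(\Delta+e^{-\Delta}-1)$ |
| Cauchy | $1/\log(1+\Delta^2/4)$ |
| Uniform | $0$ |

For Laplace noise and small $\Delta$, the limit is about $2/\Delta^2$. The large-deviation rate of the sample mean gives about $4/\Delta^2$. For Cauchy noise the sample mean does not concentrate at all.

### 3.3 Stochastic dominance

Policy $\mathsf A_2$ has logarithmic regret throughout $\mathcal E_2$. The next result gives the exact cost of this wider guarantee.

**Proposition 6.** Consider an instance in $\mathcal E_2$ and a suboptimal arm $k$.

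1. Every policy consistent on $\mathcal E_2$ has $\liminf\mathbb EN_k(T)/\log T\ge1/\kappa_2(\nu_k,\nu_*)$. Policy $\mathsf A_2$ attains this bound.
2. Suppose that $\mathrm{KL}(\nu_k\|\nu_*)<\infty$. Suppose also that there are Borel sets $G,G'$ of positive $\nu_*$-measure, with $G$ entirely to the left of $G'$, such that $\nu_k(G)/\nu_*(G)<\nu_k(G')/\nu_*(G')$. Then $\kappa_2(\nu_k,\nu_*)<\mathrm{KL}(\nu_k\|\nu_*)$.

In particular, no policy that is consistent on $\mathcal E_2$ is efficient for the Cauchy location family.

No policy is therefore efficient for all stochastically ordered families. When the likelihood ratio is monotone, consistency on all of $\mathcal E_2$ costs nothing. When monotonicity fails as in part 2, it has a strictly positive cost.

### 3.4 Linear and other structured bandits

**Proposition 7.** Suppose that $d_f$ is finite and continuous. Consider any policy, possibly depending on $f$, that is consistent for all $\mu\in\Theta$ under noise $f$. It satisfies $\liminf\mathrm{Reg}(T)/\log T\ge c(\mu,f)$. Hence policy $\mathsf B$ is asymptotically optimal for all such $f$ simultaneously.

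The condition holds for normal noise and for every positive density whose logarithm is Lipschitz. The latter class contains the Laplace, logistic, Student and Cauchy laws.

One may take $\Theta$ to consist of the vectors $\mu_k=\beta_0+x_k^\top\beta$ with a unique best arm, for known features $x_k$. Lipschitz, unimodal and concave signals are also covered, since these constraints are invariant under adding constants.

## 4 Discussion

Knowing the reward family does not improve the leading term of the regret in the models above. Our results have several limitations.

1. The guarantees are asymptotic. The additive constants depend on the instance and may be large. We have not optimized the block and stage sizes, and we report no simulations.
2. The arms must be related by an order or by a common noise law. We claim nothing outside these models, and $\mathsf A_1$ has no guarantee on $\mathcal E_2\setminus\mathcal E_1$.
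3. Theorem 3 assumes a unique best arm. Its upper bound holds for all $f$, but we prove the matching lower bound only when $d_f$ is finite and continuous.

## 5 Appendix

### 5.1 Practical considerations

As $\theta$ varies, $\hat\pi_\theta$ changes only at the $nM$ differences $X-Y_i$ within blocks. The infimum over shifts in $I^{(1)}_n$ is therefore a finite minimum. The projections onto $\mathcal Q_{\rm lr}$ and $\mathcal Q_{\rm st}$ are convex programs in $M+1$ variables. Each statistic needs to be computed only once.

For policy $\mathsf B$, the infima over $D_a$ ask which of finitely many boxes meet $D_a$. They are universally measurable because $D_a$ is an analytic set. We make no claim about their computational cost.

### 5.2 Proofs for the general theory

#### 5.2.1 Three lemmas on ranks

**Lemma 8 (Rank laws).**

1. If $\nu=\nu'+\theta$, then $\pi_\theta=u$.
2. If $\nu'\preceq_{\rm st}\nu$, then $\pi_0\succeq_{\rm st}u$. If $\nu\preceq_{\rm st}\nu'$, then $\pi_0\preceq_{\rm st}u$.
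3. If $\nu'\preceq_{\rm lr}\nu$, then $\pi_0\in\mathcal Q_{\rm lr}$.

*Proof.* In part 1, the $M+1$ labelled observations are iid and almost surely distinct, so the rank is uniform.

For part 2, couple $X$ monotonically with $X'\sim\nu'$, using the same label and the same reference sample. The rank is monotone in the challenger's reward, and the rank of $X'$ is uniform.

For part 3, let $h$ be a nondecreasing version of $d\nu/d(\nu+\nu')$. Let $\lambda$ be the product of the measure $\nu+\nu'$ with Lebesgue measure on $[0,1]$. Regard $h$ as a function on $\mathbb R\times[0,1]$, ordered lexicographically. Then
$$
\pi_0(j)=M!\int_{z_0<\dots<z_M}h(z_j)\prod_{i\ne j}\{1-h(z_i)\}\,d\lambda^{M+1}.
$$
The integrand is nondecreasing in $j$, because $h(z_{j+1})\{1-h(z_j)\}\ge h(z_j)\{1-h(z_{j+1})\}$. ∎

The next lemma splits the statistic into a signal part and a noise part. It plays the role that subadditivity plays in Dobriban (2021).

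**Lemma 9 (Signal and noise).** Let $x>0$ and suppose that $\delta:=4Mx\le1/2$. With probability at least $1-4Me^{-2nx^2}$, for all $\theta\in\mathbb R$ and all convex sets $\mathcal Q\ni u$,
$$
|\mathrm{KL}(\hat\pi_\theta\|\mathcal Q)-\mathrm{KL}(\pi_\theta\|\mathcal Q)|\le4\delta\log\{(M+1)/\delta\}.
$$

*Proof.* Let $(Y_{(j)},U_{(j)})$ be the $j$-th smallest labelled reference reward in a block. The event $\{R(\theta)\ge j\}$ is the disjoint union of
$$
\{X-Y_{(j)}\ge\theta,\ U_{(j)}<U\}\quad\text{and}\quad\{X-Y_{(j)}>\theta,\ U_{(j)}\ge U\}.
$$
Each is a half-line event for an extended real variable that does not depend on $\theta$. To see this, set $X-Y_{(j)}$ to $-\infty$ when the condition on the labels fails.

Apply the DKW inequality to these $2M$ variables. With the stated probability, every tail probability of $\hat\pi_\theta$ is within $2x$ of the corresponding one for $\pi_\theta$. Hence $\sup_\theta\|\hat\pi_\theta-\pi_\theta\|_1\le\delta$.

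Now suppose that $\|\pi-\pi'\|_1\le\delta$, and put $\Lambda=\log\{(M+1)/\delta\}\ge1$. For $q\in\mathcal Q$, let $\tilde q=(q+\delta u)/(1+\delta)\in\mathcal Q$. Then $q\le(1+\delta)\tilde q$ and $|\log\tilde q|\le\Lambda+1$. By the entropy bound of Section 2.3,
$$
\mathrm{KL}(\pi'\|q)\ge\mathrm{KL}(\pi'\|\tilde q)-\delta
\ge\mathrm{KL}(\pi\|\tilde q)-\delta\Lambda-\delta(\Lambda+1)-\delta
\ge\mathrm{KL}(\pi\|\mathcal Q)-4\delta\Lambda.
$$
Take the infimum over $q$, and then exchange the roles of $\pi$ and $\pi'$. ∎

From here on we write $\pi^M_\theta$ when the block size matters.

**Lemma 10 (Ranks retain the information).** Let $M\to\infty$ along any sequence.

1. If $\theta_M\to\theta\in[-\infty,\infty]$, then $\liminf\mathrm{KL}(\pi^M_{\theta_M}\|u)\ge\mathrm{KL}(\nu\|\nu'+\theta)$. The right side is read as $\infty$ when $\theta=\pm\infty$.
2. If $\nu\preceq_{\rm st}\nu'$, then $\liminf\mathrm{KL}(\pi_0^M\|\mathcal Q_{\rm st})\ge\kappa_2(\nu,\nu')$.

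*Proof.* Let $F$ be the distribution function of $\nu'$, and let $Q(v)=\inf\{y:F(y)\ge v\}$. Write $\mathsf U$ for the uniform law on $[0,1]$. With an independent $\xi\sim\mathsf U$, put
$$V_M=\frac{R(\theta_M)+\xi}{M+1}.$$
We write $\mathrm{KL}(V\|\cdot)$ for the divergence of the law of a random variable $V$. Then $\mathrm{KL}(V_M\|\mathsf U)=\mathrm{KL}(\pi^M_{\theta_M}\|u)$.

In each part, pass to a subsequence that realizes the lower limit and along which $(X,V_M)$ converges in law, say to $(X,V)$. Let $F_M$ be the empirical distribution function of the reference sample. Then
$$F_M((X-\theta_M)-)\le R(\theta_M)/M\le F_M(X-\theta_M),$$
and $F_M\to F$ uniformly in probability. If $\theta=\pm\infty$, it follows that $V$ is constant. If $\theta$ is finite, it follows that $(X-\theta,V)$ lies almost surely in the closed set
$$\Gamma=\{(y,v):F(y-)\le v\le F(y)\}.$$

*Part 1.* By lower semicontinuity, the lower limit is at least $\mathrm{KL}(V\|\mathsf U)$. We may assume that this is finite. Then $V$ has no atoms, so $\theta$ is finite.

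For all but countably many $v\in(0,1)$, the section of $\Gamma$ at $v$ is the single point $Q(v)$. Hence $X-\theta=Q(V)$ almost surely. Since $Q$ maps $\mathsf U$ to $\nu'$,
$$\mathrm{KL}(V\|\mathsf U)\ge\mathrm{KL}(\nu-\theta\|\nu')=\mathrm{KL}(\nu\|\nu'+\theta).$$

*Part 2.* Take $\theta_M=0$, and choose $q_M\in\mathcal Q_{\rm st}$ within $1/M$ of the infimum. Build $V'_M$ from $q_M$ in the same way that $V_M$ is built from $\pi^M_0$. Along a further subsequence, $V_M'$ converges in law to some $V'\succeq_{\rm st}\mathsf U$. The lower limit is at least $\mathrm{KL}(V\|V')$.

By Lemma 8, $V\preceq_{\rm st}\mathsf U$, so $V$ has no atom at $1$. If $V'$ has an atom of mass $w$ at $1$, replace that atom by the same mass spread uniformly over $(1-w,1)$. This preserves $V'\succeq_{\rm st}\mathsf U$ and does not increase $\mathrm{KL}(V\|V')$. We may therefore assume that $V'\in(0,1)$.

Choose a conditional law of $X$ given $V=v$ that is supported on $[Q(v),\infty)$ for every $v\in(0,1)$. This is possible because $(X,V)\in\Gamma$; on the exceptional null set, use the point mass at $Q(v)$. Applying this kernel to $V'$ gives a law $\nu''$ that dominates the law of $Q(V')$, and hence dominates $\nu'$. Therefore
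$$\mathrm{KL}(V\|V')\ge\mathrm{KL}(\nu\|\nu'')\ge\kappa_2(\nu,\nu').\qquad∎$$

#### 5.2.2 Proof of Theorem 1

**Validity.** Under each stated null hypothesis, Lemma 8 provides a nonrandom $\theta$ such that $I_n^{(i)}\le\mathrm{KL}(\hat\pi_\theta\|\pi_\theta)$. Apply (6).

**Exponent.** Let $J_n^{(i)}$ be defined like $I_n^{(i)}$, with $\pi_\theta$ in place of $\hat\pi_\theta$. Apply Lemma 9 with $x=n^{-1/4}$, so that $\delta\le8n^{-1/8}$. For large $n$, with probability at least $1-e^{-\sqrt n}$, the difference $|I_n^{(i)}-J_n^{(i)}|$ is at most a deterministic quantity that tends to zero. Also $M_n\log(n+1)=o(n)$. It thus suffices to show that $\liminf J_n^{(i)}\ge\kappa_i(\nu,\nu')$.

For $i=2$, this is part 2 of Lemma 10.

For $i=1$, let $q\in\mathcal Q_{\rm lr}$. By Jensen's inequality and $\pi_0\preceq_{\rm st}u$,
$$
\sum_j\pi_0(j)\log\frac{q(j)}{u(j)}\le\log\sum_j\pi_0(j)\frac{q(j)}{u(j)}\le\log\sum_jq(j)=0.
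$$
Hence $\mathrm{KL}(\pi_0\|\mathcal Q_{\rm lr})=\mathrm{KL}(\pi_0\|u)$, and $J_n^{(1)}=\inf_{\theta\ge0}\mathrm{KL}(\pi_\theta^{M_n}\|u)$. Choose near-minimizers $\theta_n$. Every subsequence has a further subsequence along which $\theta_n$ converges in $[0,\infty]$. Part 1 of Lemma 10 then gives the claim. ∎

#### 5.2.3 Proof of Theorem 2

Generate an infinite sequence of labelled rewards for each arm in advance. All the statistics $E_n(k,a)=E_n^{(i)}(k,a)$ are then defined, whether or not the policy gets to observe them.

**The best arm is rarely dismissed.** Let $Z=\sum_{a\ne*}\sum_{n\ge1}E_n(*,a)/n^2$. By Theorem 1, $\mathbb EZ\le2K$. Put $r_0=\#\{r:b_r\le Z\}$. Markov's inequality gives
$$\mathbb Er_0\le2K\sum_r1/b_r<\infty.$$
Since $b_r$ increases, arm $*$ is not dismissed after round $r_0$. It therefore has at least $r-1-r_0$ rewards when round $r$ begins.

**A suboptimal arm is usually dismissed.** Let $n_0\ge1$ be the least integer such that $E_n(k,*)\ge n^2e^{n\kappa}$ for all $n\ge n_0$. Apply Theorem 1 with an exponent slightly larger than $\kappa$. A union bound then shows that $n_0$ has finite moments of all orders. Put
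$$n(r)=\max\{n_0,\lceil\kappa^{-1}\log b_r\rceil\},$$
so that $E_{n(r)}(k,*)\ge n(r)^2b_r$.

Since $M_n\le n$, this statistic needs at most $n(r)^2$ rewards from arm $*$. For a deterministic constant $C$, we have $r-1-r_0\ge n(r)^2$ whenever
$$r>r_1:=2r_0+2n_0^2+C.$$
In such a round, arm $*$ is not dismissed, and arm $k$ is dismissed if it already has $n(r)$ rewards.

Every round contains a pull, so the first $T$ pulls occur within the first $T$ rounds. Hence $N_k(T)\le r_1+n(T)$. Taking expectations finishes the proof. ∎

#### 5.2.4 Proof of Theorem 3

Write $c=c(\mu,f)$ and $\ell_j=j^{15}$. Generate the rewards for each stage in advance, separately from the rewards used outside stages. The outcomes of the stages are then independent, and they do not depend on when the stages are run.

**Pulls outside stages.** Let $a\ne*$. The vector $\theta^\circ=(\mu_k-\mu_a)_{k\ne a}$ belongs to $D_a$. In a stage with $a_j=a$, conditionally on the pilot, the ranks in the test step evaluated at $\theta^\circ$ are independent and uniform. By (6), $S_j$ has conditional mean at most one.

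Thus $W_a$, indexed by stages, is a nonnegative supermartingale starting at one. By Ville's inequality, it ever reaches $b_t$ with probability at most $1/b_t$. The expected regret outside stages is therefore at most $\sum_a\Delta_a\sum_t1/b_t<\infty$.

**Late stages are nearly optimal.** Fix $\varepsilon\in(0,1)$. Call stage $j$ *good* if all of the following hold:

- $a_j=*$;
- the sum of the gaps over the pulls of the stage is at most $(c+\varepsilon)\ell_j$;
- $\log S_j\ge(1-\varepsilon)\ell_j$.

We claim that stage $j$ is good with probability at least $1-e^{-j}$ for all large $j$. Let $\gamma>0$ be small, in terms of $\varepsilon$ and the instance.

First consider the gap estimates. The difference of two independent draws from $f$ is symmetric and puts positive mass on every neighbourhood of zero. It therefore exceeds any fixed positive number with probability less than $1/2$. By Hoeffding's inequality, outside an event of probability $Ce^{-j^{12}/C}$, we have $a_j=*$ and $|\hat\Delta_{*k}/\Delta_k-1|\le\gamma$ for all $k\ne*$.

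Next consider the rank laws. Let $\pi^j_{k,\theta}$ be the true rank law for challenger $k$ and reference $*$, and define
$$
J_j(\eta)=\inf_{\theta\in D_*}\sum_{k\ne*}\eta_k\mathrm{KL}(\pi^j_{k,\theta_k}\|u).
$$
Apply Lemma 9 with $x=j^{-3}$ and $\delta=4j^{-2}$. We use it for the pilot blocks with reference $*$ and, conditionally on the pilot, for the test blocks. Each sample has at least $j^{12}$ blocks, and each $\eta_k$ on the grid is at most $j$. Hence, outside an event of probability $Cje^{-2j^6}$, the empirical weighted sums of divergences differ from the true ones by at most
$$\gamma_j=Cj^{-1}\log j,$$
uniformly in $\theta$ and over the grid.

By (3), there is a fixed $\eta^\circ$ with positive coordinates, and a fixed $\zeta>0$, such that
$$
\sum_k\eta_k^\circ\Delta_k\le c+\gamma,\qquad
\sum_k\eta_k^\circ d_f(\theta_k+\Delta_k)\ge1+\zeta\quad\text{for all }\theta\in\overline D_*.
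$$
We have $\liminf_jJ_j(\eta^\circ)\ge1+\zeta$. This is trivial if $D_*$ is empty. Otherwise, take near-minimizers in $D_*$ and a subsequence along which they converge in $[-\infty,\infty]^{K-1}$. If some coordinate of the limit is infinite, the sum diverges by Lemma 10. If not, the limit lies in $\overline D_*$, and Lemma 10 applies to each term because $\mathrm{KL}(\nu_k\|\nu_*+\theta_k)=d_f(\theta_k+\Delta_k)$.

On the events above, and for large $j$, the vector $\eta^\circ$ rounded up to the grid therefore satisfies (4). The chosen design $\eta$ then obeys
$$
\sum_k\eta_k\Delta_k\le\frac{1+\gamma}{1-\gamma}\,(c+\gamma+C/j),\qquad J_j(\eta)\ge1-\gamma_j.
$$
Pulls of the reference arm $*$ cost nothing, and the pilot costs $O(j^{13})=o(\ell_j)$. For small $\gamma$, the cost of the stage is thus at most $(c+\varepsilon)\ell_j$. Finally,
$$\log S_j\ge(1-2\gamma_j)\ell_j-Kj\log(j^{16}+1)\ge(1-\varepsilon)\ell_j$$
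for large $j$. This proves the claim.

**Total cost of the stages.** Let $L$ be the last stage that is not good, with $L=0$ if there is none. By the claim, $L$ has finite moments of all orders. Every stage $j$, good or not, costs at most $Cj^{17}$ and has $\log S_j\ge-Cj^2$.

Let $\tau$ be the number of stages started by time $T$. When stage $\tau$ began, we had $W_*<b_T$. Hence
$$
(1-\varepsilon)\sum_{L<j<\tau}\ell_j\le\log b_T+CL^3.
$$
Since $\ell_j$ is polynomial in $j$, we also have $\sum_{j\le\tau}\ell_j\le(1+\varepsilon)\sum_{j<\tau}\ell_j+C$. The total cost of the stages is therefore at most
$$
(c+\varepsilon)\frac{1+\varepsilon}{1-\varepsilon}\log b_T+C(1+L^{18}).
$$
Take expectations, divide by $\log T$, and let $T\to\infty$ and then $\varepsilon\to0$. ∎

### 5.3 Proofs for the examples

#### 5.3.1 Proof of Proposition 4

The inequalities $\kappa_2\le\kappa_1\le\mathrm{KL}$ hold by definition, so it suffices to show $\kappa_2\ge\mathrm{KL}$. Let $h$ be a nondecreasing version of $d\nu'/d(\nu+\nu')$. Let $g_s$ be $\log\{(1-h)/h\}$ clipped to $[-s,s]$. This function is bounded and nonincreasing. For any $\nu''\succeq_{\rm st}\nu'$,
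$$\int e^{g_s}d\nu''\le\int e^{g_s}d\nu'\le1+e^{-s}.$$
Hence $\mathrm{KL}(\nu\|\nu'')\ge\int g_s\,d\nu-\log(1+e^{-s})$.

As $s\to\infty$, the integral tends to $\mathrm{KL}(\nu\|\nu')$. Indeed, its positive and negative parts converge monotonically, and the negative part is bounded by $1/e$. This proves the identity.

For a family ordered by $\preceq_{\rm lr}$, Theorem 2 now gives consistency and $\limsup\mathbb EN_k(T)/\log T\le1/\mathrm{KL}(\nu_k\|\nu_*)$. At a regular instance the right side is at most $1/\kappa_{\mathcal F}$, which matches (2). ∎

#### 5.3.2 Proof of Proposition 5

Every instance of the family lies in $\mathcal E_1$. Separating $\theta=0$ from $\theta>0$ gives
$$\kappa_1(\nu_k,\nu_*)=\min\{\mathrm{KL}(\nu_k\|\nu_*),\kappa_{\mathcal F}\}.$$
At a regular instance this equals $\kappa_{\mathcal F}$. Combine Theorem 2 with (2). ∎

#### 5.3.3 Proof of Proposition 6

For part 1, let $\nu'\succeq_{\rm st}\nu_*$ and $\varepsilon\in(0,1)$. Let $\nu''$ be the mixture of $\nu'$ and the shifted law $\nu_*+1$, with weights $1-\varepsilon$ and $\varepsilon$. Then $\nu''\succeq_{\rm st}\nu_*$, $\nu''\ne\nu_*$, and
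$$\mathrm{KL}(\nu_k\|\nu'')\le\mathrm{KL}(\nu_k\|\nu')-\log(1-\varepsilon).$$
Replacing $\nu_k$ by $\nu''$ gives an instance of $\mathcal E_2$ whose only optimal arm is $k$. Apply (5), let $\varepsilon\to0$, and optimize over $\nu'$. Theorem 2 gives the matching upper bound.

For part 2, take a small $\varepsilon>0$ and let $\nu'$ have density
$$h=1+\varepsilon\{1_{G'}/\nu_*(G')-1_G/\nu_*(G)\}$$
with respect to $\nu_*$. This moves mass to the right, so $\nu'\succeq_{\rm st}\nu_*$. Moreover,
$$
\mathrm{KL}(\nu_k\|\nu_*)-\mathrm{KL}(\nu_k\|\nu')=\int\log h\,d\nu_k
=\varepsilon\Big\{\frac{\nu_k(G')}{\nu_*(G')}-\frac{\nu_k(G)}{\nu_*(G)}\Big\}+O(\varepsilon^2),
$$
which is positive for small $\varepsilon$.

Finally, let $\nu_*$ be standard Cauchy and $\nu_k=\nu_*-\Delta$. The ratio $d\nu_k/d\nu_*=(1+x^2)/\{1+(x+\Delta)^2\}$ tends to $1$ as $x\to-\infty$ and equals $1+\Delta^2$ at $x=-\Delta$. Part 2 therefore applies. The instance is regular, with $\kappa_{\mathcal F}=\mathrm{KL}(\nu_k\|\nu_*)=\log(1+\Delta^2/4)$. Hence $1/\kappa_2>1/\kappa_{\mathcal F}$, and part 1 rules out efficiency. ∎

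#### 5.3.4 Proof of Proposition 7

We may assume that the lower limit is finite. Take a subsequence that realizes it and along which $\mathbb EN_k(T)/\log T\to\eta_k<\infty$ for all $k\ne*$.

Let $\theta\in D_*$. By shift invariance, $\Theta$ contains the vector $\mu'$ with $\mu'_*=\mu_*$ and $\mu_k'=\mu_*+\theta_k$ for $k\ne*$. Arm $*$ is not optimal under $\mu'$. Since $d_f$ is finite, (5) gives
$$\sum_{k\ne*}\eta_kd_f(\theta_k+\Delta_k)\ge1.$$
By continuity of $d_f$, this extends to all $\theta\in\overline D_*$. Thus $\eta$ is feasible in (3), and $\sum_k\eta_k\Delta_k\ge c(\mu,f)$. ∎

## References

- Agrawal, S., Juneja, S. and Koolen, W. M. (2021). Regret minimization in heavy-tailed bandits. *COLT*.
- Ashutosh, K., Nair, J., Kagrecha, A. and Jagannathan, K. (2021). Bandit algorithms: letting go of logarithmic regret for statistical robustness. *AISTATS*.
- Baransi, A., Maillard, O.-A. and Mannor, S. (2014). Sub-sampling for multi-armed bandits. *ECML PKDD*.
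- Baudry, D., Kaufmann, E. and Maillard, O.-A. (2020). Sub-sampling for efficient non-parametric bandit exploration. *NeurIPS*.
- Baudry, D., Russac, Y. and Cappé, O. (2021). On limited-memory subsampling strategies for bandits. *ICML*.
- Burnetas, A. N. and Katehakis, M. N. (1996). Optimal adaptive policies for sequential allocation problems. *Adv. Appl. Math.* 17.
- Cappé, O., Garivier, A., Maillard, O.-A., Munos, R. and Stoltz, G. (2013). Kullback–Leibler upper confidence bounds for optimal sequential allocation. *Ann. Statist.* 41.
- Chan, H. P. (2020). The multi-armed bandit problem: an efficient nonparametric solution. *Ann. Statist.* 48.
- Combes, R., Magureanu, S. and Proutiere, A. (2017). Minimal exploration in structured stochastic bandits. *NeurIPS*.
- Cover, T. M. and Thomas, J. A. (2006). *Elements of Information Theory*, 2nd ed. Wiley.
- Dobriban, E. (2021). Consistency of invariance-based randomization tests. arXiv:2104.12260.
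- Dong, K. and Ma, T. (2023). Asymptotic instance-optimal algorithms for interactive decision making. *ICLR*.
- Dupuis, P. and Ellis, R. S. (1997). *A Weak Convergence Approach to the Theory of Large Deviations*. Wiley.
- Garivier, A., Ménard, P. and Stoltz, G. (2019). Explore first, exploit next: the true shape of regret in bandit problems. *Math. Oper. Res.* 44.
- Graves, T. L. and Lai, T. L. (1997). Asymptotically efficient adaptive choice of control laws in controlled Markov chains. *SIAM J. Control Optim.* 35.
- Hadiji, H. and Stoltz, G. (2023). Adaptation to the range in K-armed bandits. *J. Mach. Learn. Res.* 24.
- Hájek, J. (1974). Asymptotic sufficiency of the vector of ranks in the Bahadur sense. *Ann. Statist.* 2.
- Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. *Ann. Math. Statist.* 36.
- Honda, J. and Takemura, A. (2015). Non-asymptotic analysis of a new bandit algorithm for semi-bounded rewards. *J. Mach. Learn. Res.* 16.
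- Khorasani, M. M. and Weyer, E. (2023). Maximum average randomly sampled: a scale free and non-parametric algorithm for stochastic bandits. *NeurIPS*.
- Kim, I., Balakrishnan, S. and Wasserman, L. (2022). Minimax optimality of permutation tests. *Ann. Statist.* 50.
- Lai, T. L. and Robbins, H. (1985). Asymptotically efficient adaptive allocation rules. *Adv. Appl. Math.* 6.
- Lattimore, T. and Szepesvári, C. (2017). The end of optimism? An asymptotic analysis of finite-armed linear bandits. *AISTATS*.
- Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* 18.
- Stein, C. (1956). Efficient nonparametric testing and estimation. *Proc. Third Berkeley Symp.* 1.
- Tamás, A., Szentpéteri, S. and Csáji, B. C. (2024). Data-driven upper confidence bounds with near-optimal regret for heavy-tailed bandits. Preprint.
- Van Parys, B. and Golrezaei, N. (2024). Optimal learning for structured bandits. *Management Sci.* 70.
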